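\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ee}{{\boldsymbol{e}}}

\title[An energy proof of propagation of smallness]{An energy proof of propagation of smallness in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhu's theorems on propagation of smallness for planar elliptic equations from sets of positive $\delta$-dimensional Hausdorff content, for every $\delta>0$. One integration by parts bounds the Dirichlet energy of $\log\log(1/|f|)$ for a quasiregular mapping $f$, and this bound propagates smallness. Harmonic coordinates reduce the gradient estimate for divergence form equations with H\"older coefficients to the nondivergence case. No factorization theorem, counting of zeros or Remez inequality is needed.
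\end{abstract}

\maketitle

\section{Introduction}\label{introduction}
Write $B_r(z)$ for the open disc in $\R^2$ with centre $z$ and radius $r$, and put $B_r=B_r(0)$. This note concerns weak solutions $u\in H^1_{loc}(B_4)$ of
\begin{align}\label{div}
\nabla\cdot(A\nabla u)=0 \quad\text{in } B_4,
\end{align}
and functions $u\in H^2_{loc}(B_4)$ which satisfy
\begin{align}\label{nondiv}
\sum\nolimits_{j,k=1}^2 a_{jk}\,\partial_j\partial_k u=0 \quad\text{a.e.\ in } B_4.
\end{align}
The matrix $A=(a_{jk})$ is real, symmetric and measurable, and for some $\Lambda>1$,
\begin{align}\label{elliptic}
\Lambda^{-1}|\xi|^2\le A(z)\xi\cdot\xi\le\Lambda|\xi|^2 \quad\text{for } \xi\in\R^2,\ z\in B_4.
\end{align}
For gradients of solutions to \eqref{div} we also assume that, for some $\gamma\in(0,1]$,
\begin{align}\label{holder}
|a_{jk}(z)-a_{jk}(z')|\le\Lambda|z-z'|^\gamma \quad\text{for } j,k\in\{1,2\},\ z,z'\in B_4.
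\end{align}
The Hausdorff content $\HH_\delta(E)$ of a set $E\subset\R^2$ is the infimum of $\sum_j r_j^\delta$ over all countable covers of $E$ by discs of radii $r_j$. Our purpose is to give a simpler proof of the following two theorems of Zhu \cite{Zhu}.

\begin{theorem}\label{thm-u}
Let $l_0$ be a line with normal $\ee_0$, let $\delta>0$, and let $\omega\subset B_1\cap l_0$ have $\HH_\delta(\omega)>0$. Assume \eqref{elliptic}. If $u$ solves \eqref{div} and $A\nabla u\cdot\ee_0=0$ on $B_1\cap l_0$, then
\begin{align*}
\sup\nolimits_{B_1}|u|\le C\sup\nolimits_\omega|u|^\alpha\,\sup\nolimits_{B_2}|u|^{1-\alpha},
\end{align*}
where $C>0$ and $\alpha\in(0,1)$ depend only on $\Lambda$, $\delta$ and $\HH_\delta(\omega)$.
\end{theorem}

\begin{theorem}\label{thm-grad}
Let $\delta>0$, and let $\Omega\subset B_1$ have $\HH_\delta(\Omega)>0$. Assume \eqref{elliptic}. If $u$ solves \eqref{div} and \eqref{holder} holds, or if $u$ solves \eqref{nondiv}, then
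\begin{align*}
\sup\nolimits_{B_1}|\nabla u|\le C\sup\nolimits_\Omega|\nabla u|^\alpha\,\sup\nolimits_{B_2}|\nabla u|^{1-\alpha},
\end{align*}
where $C>0$ and $\alpha\in(0,1)$ depend only on $\Lambda$, $\delta$, $\HH_\delta(\Omega)$ and, in the first case, $\gamma$.
\end{theorem}

The suprema refer to the continuous representatives of $u$ and $\nabla u$. The condition on $l_0$ has its usual weak meaning: if $B_1^+$ is a component of $B_1\setminus l_0$, then
\begin{align}\label{conormal}
\int_{B_1^+}A\nabla u\cdot\nabla\varphi=0 \quad\text{for all } \varphi\in C_c^\infty(B_1).
\end{align}

The proof in \cite{Zhu} starts from the representation theorem of Bers--Nirenberg and Bojarski, which writes a quasiregular mapping as $F\circ\chi$ with $F$ holomorphic and $\chi$ quasiconformal. It transports the small set by the two-sided H\"older estimates for $\chi$, and treats $F$ by Jensen's formula, Harnack's inequality and a Remez inequality. Under \eqref{holder}, a further perturbation argument passes from $\nabla u$ to $F'$ and back, by balancing the H\"older exponent of $\chi$ against that of $\nabla u$. We know of no other proof in this generality. Foster \cite{Foster} treated Lipschitz coefficients using isothermal coordinates and Cartan's lemma. In higher dimensions, see Logunov and Malinnikova \cite{LM} for Lipschitz coefficients, and Foster and Gallegos \cite{FG} for gradients of harmonic functions.

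We replace these steps by two observations. First, if $f$ is quasiregular and $|f|\le1/2$, then $\log\log(1/|f|)$ has bounded Dirichlet energy. It therefore changes by a bounded amount between a suitable point of the small set and a suitable large circle. Exponentiating twice turns this additive bound into a power bound for $|f|$ on the circle, and the maximum principle carries it inside. Second, in harmonic coordinates \eqref{div} becomes an equation of the form \eqref{nondiv}. Under \eqref{holder}, it follows that $|\nabla u|$ is locally comparable to the modulus of a quasiregular mapping.

Both ideas have a history. Energy bounds for $\log\log(1/|f|)$ were used by Manfredi and Villamor \cite{MV} and by Onninen and Zhong \cite{OnZ} to prove discreteness and openness of mappings of finite distortion. Proposition~\ref{local} below is a two-constants theorem, of a kind familiar in nonlinear potential theory \cite{GLM,Martio,HKM}. The passage to nondivergence form in harmonic coordinates is known in homogenization; in particular, Owhadi and Zhang \cite{OwZ} use it to prove regularity of the gradient in these coordinates. As in \cite{Zhu}, we use the classical facts that a solution of \eqref{div} paired with its conjugate, and the reflected gradient of a solution of \eqref{nondiv}, are quasiregular. Our contribution is to combine these devices into a direct proof. Besides basic Sobolev space theory and Vitali's covering lemma, we quote only the Schauder theory stated in Subsection~\ref{sec-div}.

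Section~\ref{sec-rough} contains the estimate for quasiregular mappings and the proof of Theorem~\ref{thm-u}. Theorem~\ref{thm-grad} is proved in Section~\ref{sec-grad}. Appendix~\ref{sec-cap}, which the proofs do not use, extends both theorems to sets of positive logarithmic capacity.

The letter $C$ denotes positive constants, not always the same, which depend only on the parameters named in the statement being proved.

\section{Propagation of smallness with measurable coefficients}\label{sec-rough}
Put $J(p,q):=\partial_1p\,\partial_2q-\partial_2p\,\partial_1q$. If $D\subset\R^2$ is open, $p,q\in H^1_{loc}(D)$, and one of $p,q$ has compact support in $D$, then
\begin{align}\label{null}
\int_D J(p,q)=0.
\end{align}
This follows by integration by parts for smooth functions, and by approximation in general. For $f=(f_1,f_2)$ we write $Jf:=J(f_1,f_2)$ and $|Df|^2:=|\nabla f_1|^2+|\nabla f_2|^2$. The following normalization of $K$ is convenient.

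\begin{definition}
A mapping $f\in H^1_{loc}(D;\R^2)$ is $K$-quasiregular, where $K>0$, if $|Df|^2\le K\,Jf$ almost everywhere in $D$.
\end{definition}

The next lemma is classical (see \cite{Morrey}). We include its proof for completeness.

\begin{lemma}\label{basic}
Let $f$ be $K$-quasiregular in $D$.
\begin{enumerate}
\item[(i)] $\|\eta Df\|_{L^2}\le 2K\|(f_1-c)\nabla\eta\|_{L^2}$ for all $\eta\in C_c^\infty(D)$ and $c\in\R$.
\item[(ii)] $f$ has a continuous representative, which we always use.
\item[(iii)] $\sup_B|f_j|\le\sup_{\partial B}|f_j|$ for $j=1,2$ and every disc $B$ with $\overline B\subset D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $p=\eta^2(f_1-c)$ and $q=f_2$ in \eqref{null}, and use the Cauchy--Schwarz inequality.

For (ii), let $e(s):=\int_{B_s(z)}|Df|^2$. Part (i) and Poincar\'e's inequality on $B_{2s}(z)\setminus B_s(z)$ give $e(s)\le C(e(2s)-e(s))$, that is, $e(s)\le\frac{C}{C+1}e(2s)$. Hence $e(s)=O(s^\sigma)$ for some $\sigma>0$, locally uniformly in $z$. By Morrey's criterion \cite[Theorem~7.19]{GT}, this decay implies H\"older continuity.

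For (iii), let $t>\sup_{\partial B}|f_1|$. The function $p=(\pm f_1-t)_+$ on $B$ has compact support, so \eqref{null} with $q=f_2$ shows that $Jf$ has zero integral over $\{p>0\}$. Thus $Df=0$ a.e.\ on this set, whence $\nabla p=0$ and $p=0$. The same argument applies to $f_2$.
\end{proof}

Hausdorff content enters through the following variant of the Courant--Lebesgue lemma.

\begin{lemma}\label{circle}
Let $w\in H^1_{loc}(B_6)$ be continuous, and let $E\subset B_1$ satisfy $\HH_\delta(E)\ge m>0$. There are $z_*\in E$ and $r\in(3,4)$ such that
\begin{align*}
|w-w(z_*)|\le C\|\nabla w\|_{L^2(B_5)} \quad\text{on } \partial B_r(z_*),
\end{align*}
where $C$ depends only on $\delta$ and $m$.
\end{lemma}

\begin{proof}
We may assume that $\|\nabla w\|_{L^2(B_5)}=1$. Put $\lambda:=2\cdot5^\delta/m$. Some $z_*\in E$ satisfies
\begin{align*}
\int_{B_s(z_*)}|\nabla w|^2\le\lambda s^\delta \quad\text{for all } s\in(0,4].
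\end{align*}
Otherwise, Vitali's lemma would give disjoint discs $B_{s_j}(z_j)\subset B_5$ violating this bound, whose fivefold enlargements cover $E$. Then $m\le\sum_j(5s_j)^\delta\le5^\delta/\lambda=m/2$, which is absurd.

The Cauchy--Schwarz inequality on the annuli $2^{1-k}\le|z-z_*|<2^{2-k}$ now yields
\begin{align}\label{potential}
I:=\int_{B_4(z_*)}\frac{|\nabla w(z)|}{|z-z_*|}\,dz\le C\sum\nolimits_{k\ge0}2^{-k\delta/2}\le C.
\end{align}
In polar coordinates about $z_*$ we have $I=\int_0^4\int_0^{2\pi}|\nabla w|\,d\theta\,ds$. Moreover, $w$ is locally absolutely continuous on almost every open radius of $B_4(z_*)$ and almost every circle about $z_*$. By Fubini's theorem, we can choose such a radius with $\int_0^4|\nabla w|\,ds\le I$, and such a circle, of radius $r\in(3,4)$, with $\int_0^{2\pi}|\nabla w|\,d\theta\le I$. Integrating from $z_*$ along the radius and then along the circle gives $|w-w(z_*)|\le5I$ on $\partial B_r(z_*)$.
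\end{proof}

We come to the main estimate.

\begin{proposition}\label{local}
Let $f$ be bounded and $K$-quasiregular in $B_6$, and let $E\subset B_1$ satisfy $\HH_\delta(E)\ge m>0$. There is $\beta\in(0,1)$, depending only on $K$, $\delta$ and $m$, such that
\begin{align*}
\sup\nolimits_{B_2}|f|\le4\sup\nolimits_E|f|^\beta\,\sup\nolimits_{B_6}|f|^{1-\beta}.
\end{align*}
\end{proposition}

\begin{proof}
Normalize so that $\sup_{B_6}|f|=1/2$, and take any $\varepsilon\in(0,1/2]$ with $\varepsilon\ge\sup_E|f|$. For $|y|\le1/2$ set
\begin{align*}
L(y):=-\log(|y|^2+\varepsilon^2),\qquad \Phi(y):=\log L(y).
\end{align*}
Since $L\ge\log2$ and $\Delta L=-4\varepsilon^2(|y|^2+\varepsilon^2)^{-2}<0$, the function $\Phi$ is smooth and
\begin{align}\label{super}
-\Delta\Phi=|\nabla\Phi|^2-\Delta L/L\ge|\nabla\Phi|^2.
\end{align}
Fix $\eta\in C_c^\infty(B_6)$ with $\eta\ge0$ and $\eta=1$ on $B_5$. Write $\Phi_j:=(\partial_j\Phi)\circ f$. By \eqref{null} and the chain rule,
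\begin{align*}
0&=\int J(\eta^2\Phi_1,f_2)+J(f_1,\eta^2\Phi_2)\\
&=\int\eta^2(\Delta\Phi)(f)\,Jf+2\int\eta\,\big(\Phi_1J(\eta,f_2)+\Phi_2J(f_1,\eta)\big).
\end{align*}
With $Q:=|(\nabla\Phi)(f)|\,|Df|$, quasiregularity and \eqref{super} give
\begin{align*}
K^{-1}\int\eta^2Q^2\le-\int\eta^2(\Delta\Phi)(f)\,Jf\le2\int\eta\,|\nabla\eta|\,Q.
\end{align*}
The continuous function $w:=\Phi\circ f$ satisfies $|\nabla w|\le Q$, and therefore
\begin{align*}
\|\nabla w\|_{L^2(B_5)}\le\|\eta Q\|_{L^2}\le2K\|\nabla\eta\|_{L^2}.
\end{align*}

Lemma~\ref{circle} provides $z_*\in E$ and $r\in(3,4)$ such that $w\ge w(z_*)-C_0$ on $\partial B_r(z_*)$, where $C_0>0$ depends only on $K$, $\delta$ and $m$. Put $\beta:=e^{-C_0}$. On this circle,
\begin{align*}
L(f)\ge\beta L(f(z_*))\ge-\beta\log(2\varepsilon^2),\qquad\text{and so}\qquad |f|^2\le(2\varepsilon^2)^\beta.
\end{align*}
By Lemma~\ref{basic}(iii), $|f|\le2\varepsilon^\beta$ in $B_r(z_*)$, which contains $B_2$. Taking the infimum over $\varepsilon$ finishes the proof.
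\end{proof}

A standard chain of discs gives the form that we use in all three cases.

\begin{corollary}\label{chain}
Let $0<\rho\le1/12$, and let $h:B_{3/2}\to[0,\infty)$ be bounded. Suppose that on each disc $B_{6\rho}(z)$ with $z\in B_1$ there is a $K$-quasiregular mapping $f$ with $h/2\le|f|\le2h$. If $E\subset B_1$ and $\HH_\delta(E)>0$, then
\begin{align*}
\sup\nolimits_{B_1}h\le C\sup\nolimits_Eh^\alpha\,\sup\nolimits_{B_{3/2}}h^{1-\alpha},
\end{align*}
where $C>0$ and $\alpha\in(0,1)$ depend only on $K$, $\rho$, $\delta$ and $\HH_\delta(E)$.
\end{corollary}

\begin{proof}
Normalize so that $\sup_{B_{3/2}}h=1$. Cover $B_1$ by $N=N(\rho)$ discs of radius $\rho$ with centres in $B_1$. For one of them, $G_0:=E\cap B_\rho(z_0)$ has content at least $m:=\HH_\delta(E)/N$. By translation, every disc of radius $\rho$ has content at least $m$ as well. After rescaling, Proposition~\ref{local} gives $\beta=\beta(K,\rho,\delta,m)\in(0,1)$ such that
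\begin{align*}
\sup\nolimits_{B_{2\rho}(z)}h\le16\sup\nolimits_Gh^\beta \quad\text{if } z\in B_1,\ G\subset B_\rho(z),\ \HH_\delta(G)\ge m.
\end{align*}
Given $z\in B_1$, let $z_0,z_1,\dots,z_n=z$ divide the segment from $z_0$ to $z$ into $n=\lceil2/\rho\rceil$ equal parts. Apply the last estimate first to $G_0$, and then to $B_\rho(z_k)\subset B_{2\rho}(z_{k-1})$ for $k=1,\dots,n$. This gives $h(z)\le16^{n+1}\sup_Eh^\alpha$ with $\alpha=\beta^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-u}]
The field $A\nabla u$ is divergence free in $B_4$, so there is $v\in H^1_{loc}(B_4)$ with $(\partial_2v,-\partial_1v)=A\nabla u$. The mapping $f=(u,v)$ is quasiregular, since
\begin{align*}
|Df|^2=|\nabla u|^2+|A\nabla u|^2\le2\Lambda\,A\nabla u\cdot\nabla u=2\Lambda\,Jf.
\end{align*}
Let $\tau$ be a unit tangent to $l_0$. By \eqref{conormal} and Green's formula,
\begin{align*}
0=\int_{B_1^+}J(\varphi,v)=\pm\int_{B_1\cap l_0}v\,\partial_\tau\varphi \quad\text{for all } \varphi\in C_c^\infty(B_1).
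\end{align*}
Hence $v$ is constant on $B_1\cap l_0$, and we may take this constant to be zero. In particular, $|f|=|u|$ on $\omega$.

Let $M:=\sup_{B_2}|u|$. Lemma~\ref{basic}(i) gives $\|\nabla v\|_{L^2(B_{7/4})}\le CM$. By Fubini's theorem, the oscillation of $v$ on $\partial B_r$ is at most $CM$ for some $r\in(3/2,7/4)$. Lemma~\ref{basic}(iii), applied to $f$ minus one of its values on $\partial B_r$, then bounds the oscillation of $v$ in $B_r$ by $CM$. As $v$ vanishes on $B_1\cap l_0$, we obtain $\sup_{B_{3/2}}|f|\le CM$. The theorem follows from Corollary~\ref{chain} with $h=|f|$, $E=\omega$ and $\rho=1/12$.
\end{proof}

\section{Propagation of smallness for gradients}\label{sec-grad}
To prove Theorem~\ref{thm-grad}, it suffices to check the hypothesis of Corollary~\ref{chain} for $h=|\nabla u|$. Both cases rest on the following classical computation (see \cite[\S12.2]{GT}).

\begin{lemma}\label{hessian}
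Let $A$ be a symmetric matrix field on $D$ with eigenvalues in $[\Lambda^{-1},\Lambda]$. If $\psi\in H^2_{loc}(D)$ satisfies $\operatorname{tr}(AD^2\psi)=0$ a.e., then $g=(\partial_2\psi,\partial_1\psi)$ is $2\Lambda^2$-quasiregular.
\end{lemma}

\begin{proof}
At almost every point, choose an orthonormal eigenbasis of $D^2\psi$, with eigenvalues $\kappa_1,\kappa_2$. The equation reads $a\kappa_1+a'\kappa_2=0$, where $a,a'\in[\Lambda^{-1},\Lambda]$ are the diagonal entries of $A$ in this basis. Since $Jg=-\det D^2\psi=-\kappa_1\kappa_2$, we get
\[
|Dg|^2=\kappa_1^2+\kappa_2^2=(a'/a+a/a')\,Jg\le2\Lambda^2Jg.\qedhere
\]
\end{proof}

\subsection{The divergence form case}\label{sec-div}
We may assume that $\gamma<1$, because \eqref{holder} with $\gamma=1$ implies \eqref{holder} with $(\Lambda,\gamma)$ replaced by $(3\Lambda,1/2)$. We use two facts from Schauder theory. In both, $B$ is a disc and $b$ is a symmetric, uniformly elliptic matrix with entries in $C^\gamma(\overline B)$.
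\begin{enumerate}
\item[(S1)] Weak solutions of $\nabla\cdot(b\nabla u)=0$ belong to $C^{1,\gamma}_{loc}(B)$. If $F\in C^\gamma(\overline B;\R^2)$, then the solution $\phi\in H^1_0(B)$ of $\nabla\cdot(b\nabla\phi)=\nabla\cdot F$ satisfies
\[
\|\phi\|_{C^{1,\gamma}(\overline B)}\le C\|F\|_{C^\gamma(\overline B)},
\]
where $C$ depends only on $B$, $\gamma$, and the ellipticity constant and $C^\gamma$ norm of $b$ \cite[Theorem~8.16 and \S8.11]{GT}.
\item[(S2)] The equation $\operatorname{tr}(bD^2\psi)=0$ has a solution $\psi\in C^2(B)\cap C(\overline B)$ with any prescribed continuous boundary values \cite[Theorem~6.13]{GT}.
\end{enumerate}

\begin{lemma}\label{coordinates}
Assume \eqref{elliptic} and \eqref{holder}. There is $r\in(0,1/2]$, depending only on $\Lambda$ and $\gamma$, with the following property. For every solution $u$ of \eqref{div} and every $z_0\in B_1$, there is a $288\Lambda^2$-quasiregular mapping $f$ on $B:=B_r(z_0)$ with $|\nabla u|/2\le|f|\le2|\nabla u|$.
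\end{lemma}

\begin{proof}
We first construct harmonic coordinates. Let $A_r(y):=A(z_0+ry)$, let $\ee_1,\ee_2$ be the standard basis, and let $\phi_j\in H^1_0(B_1)$ solve
\begin{align*}
\nabla\cdot(A_r\nabla\phi_j)=\nabla\cdot\big((A(z_0)-A_r)\ee_j\big),\qquad j=1,2.
\end{align*}
By \eqref{holder} and (S1), $\|\phi_j\|_{C^{1,\gamma}(\overline{B_1})}\le Cr^\gamma$. Put $\phi=(\phi_1,\phi_2)$ and $U(z):=z+r\phi((z-z_0)/r)$. Then $U\in C^{1,\gamma}(\overline B;\R^2)$, and for $r=r(\Lambda,\gamma)$ small enough,
\begin{align}\label{U}
\nabla\cdot(A\nabla U_j)=0\ \text{ in } B,\qquad U=\mathrm{id}\ \text{ on }\partial B,\qquad \|DU-\mathrm{Id}\|\le1/2,
\end{align}
where $\|\cdot\|$ is the operator norm. Extend $U$ by the identity outside $B$. Then $U-\mathrm{id}$ is $\frac12$-Lipschitz on $\R^2$, so $U$ is a bi-Lipschitz bijection of $\R^2$ by the contraction principle. It fixes the complement of $B$, and hence maps $B$ onto $B$. Also, $DU$ has positive determinant and singular values in $[1/2,3/2]$.

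Define a matrix $b$ on $\overline B$ by
\begin{align*}
b_{jk}\circ U:=A\nabla U_j\cdot\nabla U_k.
\end{align*}
It is symmetric and of class $C^\gamma$, and its eigenvalues lie in $[(4\Lambda)^{-1},4\Lambda]$. By (S2), there is $\psi\in C^2(B)\cap C(\overline B)$ with $\operatorname{tr}(bD^2\psi)=0$ in $B$ and $\psi=u$ on $\partial B$. We claim that $u=\psi\circ U$. Indeed,
\begin{align*}
A\nabla(\psi\circ U)=\sum\nolimits_k\big((\partial_k\psi)\circ U\big)\,A\nabla U_k.
\end{align*}
The scalar factors are $C^1$ and the fields $A\nabla U_k$ are divergence free. Thus, in the sense of distributions,
\begin{align*}
\nabla\cdot\big(A\nabla(\psi\circ U)\big)=\sum\nolimits_{j,k}\big((\partial_j\partial_k\psi)\circ U\big)\,\nabla U_j\cdot A\nabla U_k=\operatorname{tr}(bD^2\psi)\circ U=0.
\end{align*}
So $d:=u-\psi\circ U\in C^1(B)\cap C(\overline B)$ solves $\nabla\cdot(A\nabla d)=0$ and vanishes on $\partial B$. Testing with $(\pm d-t)_+$ for $t>0$ gives $d=0$, as claimed.

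By Lemma~\ref{hessian}, $g=(\partial_2\psi,\partial_1\psi)$ is $32\Lambda^2$-quasiregular. Set $f:=g\circ U\in C^1(B;\R^2)$. The bounds on $DU$ give
\begin{align*}
|Df|^2\le\tfrac94|Dg|^2\circ U,\qquad Jf\ge\tfrac14(Jg)\circ U,
\end{align*}
so $f$ is $288\Lambda^2$-quasiregular. Finally, $\nabla u=DU^{T}\big((\nabla\psi)\circ U\big)$, and therefore $\frac12|f|\le|\nabla u|\le\frac32|f|$.
\end{proof}

Corollary~\ref{chain} with $h=|\nabla u|$, $E=\Omega$ and $\rho=r/6$ now proves Theorem~\ref{thm-grad} for solutions of \eqref{div}.

\subsection{The nondivergence form case}
If $u$ solves \eqref{nondiv}, then $f=(\partial_2u,\partial_1u)$ is $2\Lambda^2$-quasiregular in $B_4$ by Lemma~\ref{hessian}, and $|f|=|\nabla u|$. Corollary~\ref{chain} with $h=|\nabla u|$, $E=\Omega$ and $\rho=1/12$ completes the proof of Theorem~\ref{thm-grad}.

\appendix
\section{Sets of positive logarithmic capacity}\label{sec-cap}
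As in the classical two-constants theorem, positive capacity is enough.

\begin{proposition}
In Theorems~\ref{thm-u} and~\ref{thm-grad}, the hypothesis on the content of $\omega$ or $\Omega$ can be replaced by the assumption that the set contains the support of a probability measure $\mu$ with
\begin{align*}
W:=\iint\log\frac{2}{|z-z'|}\,d\mu(z)\,d\mu(z')<\infty.
\end{align*}
The constants then depend on $W$ in place of $\delta$ and the content.
\end{proposition}

\begin{proof}
For distinct $z,z'\in B_1$, splitting the integral at $|\zeta-z|=2|z-z'|$ gives
\begin{align*}
\int_{B_5}\frac{d\zeta}{|\zeta-z|\,|\zeta-z'|}\le C\Big(1+\log\frac{2}{|z-z'|}\Big).
\end{align*}
Hence $P(\zeta):=\int|\zeta-z|^{-1}d\mu(z)$ satisfies $\|P\|_{L^2(B_5)}\le C$. In the setting of Lemma~\ref{circle}, the $\mu$-average over $z_*$ of the integral $I$ in \eqref{potential} is at most $\int_{B_5}|\nabla w|P\le C$. So $I\le C$ for some $z_*$ in the support of $\mu$. This is the only use of content in Lemma~\ref{circle} and Proposition~\ref{local}.

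In Corollary~\ref{chain}, choose $z_0$ with $\mu(B_\rho(z_0))\ge1/N$, and a compact subset of $B_\rho(z_0)\cap\operatorname{supp}\mu$ of measure at least $1/(2N)$. The normalized restriction of $\mu$ to this subset, rescaled to $B_1$, has energy at most $4N^2W$. Its translates serve for the other discs of the chain. The remaining arguments are unchanged.
\end{proof}

\end{document}
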